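\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Global Regularity of 2D Almost Resistive MHD Equations\\ with Finite Energy Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the 2D MHD equations with Laplacian magnetic diffusion and a nonlocal viscosity whose symbol $\psi$ may grow more slowly than every power. Yuan and Zhao proved global regularity for $H^4$ data. We show that the data need no regularity at all. If $\int^\infty \frac{\mathrm{d}r}{r\psi(r)}<\infty$, then every $L^2$ datum has a global solution which is smooth for $t>0$, with bounds that depend only on the energy and are uniform for large times. For $\psi(r)\approx(\log r)^\rho$ this conclusion holds if and only if $\rho>1$. For $H^1$ data the necessary and sufficient condition is $\psi(r)/\log r\to\infty$. We also prove uniqueness for a class of unbounded vorticities, and global regularity of strong solutions for operators which are arbitrarily weak on long ranges of frequencies.
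\end{abstract}

\noindent{\bf Key words:}\quad Almost resistive MHD equations, finite energy data, instantaneous smoothing, rearrangement.

\section{Introduction}

The generalized magnetohydrodynamic equations in the plane read
\begin{equation}\label{gmhd}
\left\{\begin{array}{l}
u_t+u\cdot\nabla u+\nu\Lambda^{2\alpha}u=-\nabla p+b\cdot\nabla b,\\
b_t+u\cdot\nabla b+\Lambda^{2\beta}b=b\cdot\nabla u,\\
\nabla\cdot u=\nabla\cdot b=0,
\end{array}\right.
\end{equation}
with velocity $u$, magnetic field $b$, pressure $p$, $\nu\ge0$ and $\Lambda=\sqrt{-\Delta}$.

In the resistive case $\nu=0$, $\beta=1$, global $H^1$ weak solutions exist \cite{CaW2011}, but their regularity is unknown; see \cite{Ag2018,Zh2026} for constraints on a possible singularity. Smooth data give global smooth solutions when $\nu=0$, $\beta>1$ \cite{CWY2014,JiZ2015}, and when $\nu,\alpha>0$, $\beta=1$ \cite{FMMNZ2014}. Logarithmic refinements of the magnetic diffusion were obtained in \cite{Ag2016,Ye2018,DYYZ2022}. These results propagate regularity which the data already have. For $L^2$ data, instantaneous smoothing was proved in \cite{LDW2017} for a system with partial viscosity of second order.

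This paper concerns the Cauchy problem
\begin{equation}\label{mhd}
\left\{\begin{array}{l}
u_t+u\cdot\nabla u+\cL u=-\nabla p+b\cdot\nabla b,\\
b_t+u\cdot\nabla b-\Delta b=b\cdot\nabla u,\\
\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0),
\end{array}\right.
\end{equation}
where
\begin{equation}\label{op}
\cL u(x)=\int_{\R^2}\big(u(x)-u(x-y)\big)\kappa(|y|)\dd y,\qquad
\int_{\R^2}\min(1,|y|)\,\kappa(|y|)\dd y<\infty .
\end{equation}
Throughout, $\kappa:(0,\infty)\to[0,\infty)$ is non-increasing and not identically zero. No smoothness or doubling condition is imposed. The symbol of $\cL$ is
\[
\psi(|\xi|)=\int_{\R^2}(1-\cos\xi\cdot y)\,\kappa(|y|)\dd y .
\]
If $\kappa(r)\approx r^{-2}(\log\frac1r)^{\rho-1}$ for small $r$, with $\rho>0$, then $\psi(r)\approx(\log r)^\rho$ for large $r$.

System \eqref{mhd} was introduced by Yuan and Zhao \cite{YZ2018}, with $\kappa(r)=1/(r^2m(r))$ and $m$ non-decreasing. Their Theorem 1.1, which rests on the nonlinear maximum principle of \cite{CoV2012}, gives global regularity for $\rho>2$ and data in $H^s$, $s\ge4$. In remarks they lower this to $s>3$ and sketch an extension to all $m$ with $m(0+)=0$, which covers $\rho>1$. Their bounds depend on the length of the time interval.

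We write $U=(u,b)$ and $U_0=(u_0,b_0)$. Initial data are always divergence free. By a \emph{smooth solution} we mean a pair
\[
U\in C([0,\infty);L^2)\cap\bigcap_{k\ge0}C^\infty((0,\infty);H^k),\qquad U(0)=U_0,
\]
which solves \eqref{mhd} for $t>0$. Such a solution satisfies the energy equality on $[0,\infty)$. Our main result replaces $H^4$ by the energy space.

\begin{theorem}\label{thm1}
Assume that
\begin{equation}\label{dini}
\int_1^\infty\frac{\dd r}{r\,\psi(r)}<\infty .
\end{equation}
Then for every $U_0\in L^2(\R^2)$ the problem \eqref{mhd} has a smooth solution such that, for all $k\ge0$ and $\tau>0$,
\begin{equation}\label{bound}
\sup_{t\ge\tau}\|U(t)\|_{H^k}\le C,\qquad \lim_{t\to\infty}\|\nabla U(t)\|_{H^k}=0 .
\end{equation}
The constant $C$ depends only on $\kappa$, $k$, $\tau$ and $\|U_0\|_{L^2}$.
\end{theorem}

For $H^1$ data we determine exactly which operators have this effect.

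\begin{theorem}\label{thm2}
The following are equivalent.
\begin{enumerate}
\item[\rm(a)] The symbol satisfies
\begin{equation}\label{hw}
\lim_{r\to\infty}\frac{\psi(r)}{\log r}=\infty .
\end{equation}
\item[\rm(b)] Every $U_0\in H^1$ has a smooth solution.
\item[\rm(c)] Every $U_0\in H^4$ has a smooth solution.
\end{enumerate}
Under \eqref{hw}, the solution in {\rm(b)} can be chosen in $L^\infty(0,\infty;H^1)$ and satisfying \eqref{bound}, with $C$ depending on $\|U_0\|_{H^1}$. If moreover $U_0\in H^s$ with $s>2$, the smooth solution is unique, and it is continuous and bounded on $[0,\infty)$ with values in $H^s$.
\end{theorem}

Uniqueness also holds for many unbounded initial vorticities $\omega_0=\nabla^\perp\cdot u_0$.

\begin{theorem}\label{thm3}
Assume \eqref{dini}. Let $u_0\in H^1$, $b_0\in H^2$ and $\|\omega_0\|_{L^p}\le\Theta(p)$ for $2\le p<\infty$, where $\Theta$ is continuous, non-decreasing and
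\begin{equation}\label{theta}
\int_2^\infty\frac{\dd\Theta(p)}{\psi(e^p)}<\infty .
\end{equation}
Then \eqref{mhd} has exactly one weak solution in $L^\infty_{\rm loc}([0,\infty);H^1)$. It is smooth, and its vorticity belongs to $L^1_{\rm loc}([0,\infty);L^\infty)$.
\end{theorem}

If one only asks that regularity be preserved, \eqref{hw} is not necessary. It is enough that the dissipation be strong along one sequence of frequencies.

\begin{theorem}\label{thm4}
Assume that
\begin{equation}\label{lac}
\limsup_{r\to\infty}\frac{\log\psi(r)}{\sqrt{\log r}}>0 .
\end{equation}
Then for every $U_0\in H^s$, $s>2$, the problem \eqref{mhd} has a unique solution in $C([0,\infty);H^s)$.
\end{theorem}

\begin{remark}
Condition \eqref{dini} implies \eqref{hw}, see Lemma \ref{lemL}. Hence for $\psi(r)\approx(\log r)^\rho$ the conclusion of Theorem \ref{thm1} holds if and only if $\rho>1$. Condition \eqref{hw} is the Hartman--Wintner condition \cite{HW1942}, familiar from the linear equation $v_t+\cL v=0$. It holds whenever $m(0+)=0$. Thus, for operators of the form \eqref{op}, Theorem \ref{thm2} contains the global regularity statements of \cite{YZ2018}, including those in the remarks.
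\end{remark}

\begin{remark}
Under \eqref{dini} one may always take $\Theta(p)=Cp$ in \eqref{theta}. So Theorem \ref{thm3} covers exponentially integrable vorticities, and in particular all $U_0\in H^2$. For $\psi(r)\approx(\log r)^\rho$ one may take $\Theta(p)=Cp^a$ with any $a<\rho$.
\end{remark}

\begin{remark}
Let $\varphi$ be any function increasing to infinity, and put
\[
\kappa(r)=\sum_i4^{Q_i}e^{\sqrt{Q_i}}\,\mathbf 1_{\{r<2^{-Q_i}\}}
\]
with positive integers $Q_1<Q_2<\cdots$. Then $\psi(r)\approx\sum_ie^{\sqrt{Q_i}}\min(1,4^{-Q_i}r^2)$. This symbol satisfies \eqref{lac} and grows more slowly than every power. If the $Q_i$ increase fast enough, then $\psi\le\varphi$ on intervals $[R_i,e^{R_i}]$ with $R_i\to\infty$.
\end{remark}

\begin{remark}
We do not settle global regularity for smooth data when $\cL=0$, or when $\psi(r)\approx(\log r)^\rho$ with $\rho\le1$. In the latter case Theorem \ref{thm2} shows only that smoothing fails. We do not claim uniqueness for general $L^2$ or $H^1$ data, and we do not know whether \eqref{hw} suffices in Theorem \ref{thm1}.
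\end{remark}

The main tool is Lemma \ref{lemM}, a closed linear system of differential inequalities for the largest averages of the vorticity over sets of given measure. The transport term does not appear in it, so it applies however rough the velocity is. Comparison of such averages is classical in symmetrization theory \cite{Ta1976,VV2014}; here it has to accommodate a singular integral of the unknown. The passage from $L^2$ to $H^1$ is an argument of Nash type \cite{Na1958}. The two-point argument in Lemma \ref{lemH} follows the approach of \cite{KNV2007,CTV2015}.

\section{Preliminaries}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, and
\[
[g]_\sigma=\sup_{x\ne y}\frac{|g(x)-g(y)|}{|x-y|^\sigma},\qquad \|g\|_{C^{1/4}}=\|g\|_\infty+[g]_{1/4}.
\]
Constants may always depend on $\kappa$. For $0<t\le T$, $l=0,1$ and $1\le r\le p\le\infty$, the heat semigroup satisfies
\begin{equation}\label{heat}
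\|\nabla^le^{t\Delta}g\|_p\le Ct^{-\frac l2-\frac1r+\frac1p}\|g\|_r,\qquad
\|\nabla^le^{t\Delta}g\|_{C^{1/4}}\le C_Tt^{-\frac l2-\frac1r-\frac18}\|g\|_r .
\end{equation}

Let $\omega=\partial_1u_2-\partial_2u_1$ and $j=\partial_1b_2-\partial_2b_1$. Each entry of $\nabla u$ is $\mathcal R\omega$, where $\mathcal R$ has symbol $\pm\xi_i\xi_k/|\xi|^2$. This operator is self-adjoint and of weak type $(1,1)$, and $\|\mathcal R\|_{L^p\to L^p}\le Cp$ for $p\ge2$. The usual kernel estimates give, uniformly in $0<\sigma\le\frac14$,
\begin{equation}\label{schauder}
\|\nabla u\|_\infty+[\nabla u]_\sigma\le C\big(\|\omega\|_2+\sigma^{-1}[\omega]_\sigma\big).
\end{equation}
See \cite{St1970,MaB2002} for these facts.

Since $\cL$ and $-\Delta$ are non-negative Fourier multipliers, the local theory is the same as for the Euler equations \cite{KP1988,MaB2002}. Data in $H^s$, $s>2$, have a unique local solution, continuous in $H^s$, which can be continued as long as its $H^s$ norm is bounded. Moreover,
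\begin{equation}\label{hs}
\|U(t)\|_{H^s}\le\|U(t_0)\|_{H^s}\exp\Big(C_s\int_{t_0}^t\|\nabla U\|_\infty\dd t'\Big).
\end{equation}
In particular, data in $H^\infty=\bigcap_kH^k$ give local $H^\infty$ solutions. The difference $W$ of two solutions $U,\widetilde U\in L^\infty(t_0,t_1;H^1)$ has $W_t\in L^\infty(t_0,t_1;H^{-1})$, and the energy method gives
\begin{equation}\label{diff}
\frac{\mathrm d}{\mathrm dt}\|W\|_2^2\le C\int_{\R^2}|\nabla U||W|^2\dd x .
\end{equation}
Letting $t_0\to0$, we see that a smooth solution with data in $H^s$, $s>2$, coincides with the $H^s$ solution as long as the latter exists.

We now split $\cL$ into averaging operators. For integers $q,n\ge0$, let $B_q=\{|y|<2^{-q}\}$, let $A_qg(x)$ be the mean of $g$ over $x+B_q$, and set
\[
k_q=|B_q|\big(\kappa(2^{-q})-\kappa(2^{1-q})\big)\ge0,\qquad \mu_n=k_0+\dots+k_n .
\]
We put $\mu_n=0$ for $n<0$.

\begin{lemma}\label{lemL}
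For every $n\ge0$,
\begin{equation}\label{split}
\cL=\sum_{q\le n}k_q(I-A_q)+\cL_n,
\end{equation}
where $\cL_n$ has the form \eqref{op} with a non-negative kernel. Furthermore $\mu_n\le C2^n$, and
\begin{equation}\label{compare}
\psi(r)\ge c\mu_n\quad\text{for }r\ge2^n,\qquad \psi(r)\le C(1+\mu_n)\quad\text{for }r\le2^{n/2}.
\end{equation}
Consequently \eqref{hw} is equivalent to $\mu_n/n\to\infty$, and \eqref{dini} is equivalent to $\sum_n(1+\mu_n)^{-1}<\infty$. In particular \eqref{dini} implies \eqref{hw}.
\end{lemma}

\begin{proof}
Telescoping and the monotonicity of $\kappa$ give, for $0<|y|<1$,
\[
\sum_{q\ge0}\frac{k_q}{|B_q|}\mathbf 1_{B_q}(y)\le\kappa(|y|)\le\kappa(2)+\sum_{q\ge0}\frac{k_q}{|B_q|}\mathbf 1_{2B_q}(y).
\]
The left inequality gives \eqref{split} and $\sum_qk_q2^{-q}<\infty$, whence $\mu_n\le C2^n$. It also gives the first bound in \eqref{compare}, because the mean of $1-\cos\xi\cdot y$ over $B_q$ is at least $c>0$ when $|\xi|\ge2^q$. By the right inequality, for $r\le2^{n/2}$,
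\[
\psi(r)\le C+C\sum_qk_q\min(1,4^{-q}r^2)\le C+C\mu_n+C\sum_{q>n}k_q2^{-q}.
\]
This proves \eqref{compare}, and the two equivalences follow. Finally, a non-increasing summable sequence is $o(1/n)$.
\end{proof}

In all the remaining lemmas, $U$ is an $H^\infty$ solution of \eqref{mhd}. Put $E=\|U_0\|_2^2$ and $X=\|\omega\|_2^2+\|j\|_2^2$.

\begin{lemma}\label{lemX}
We have $\|U(t)\|_2^2+2\int_0^t\big(\langle u,\cL u\rangle+\|j\|_2^2\big)\dd t'=E$ and
\begin{equation}\label{h1}
X(t)+\int_{t_0}^t\|\nabla j\|_2^2\dd t'\le e^{CE}X(t_0),\qquad t\ge t_0 .
\end{equation}
If \eqref{dini} holds, then $X(t)\le C(\tau,E)$ for all $t\ge\tau>0$, independently of $X(0)$.
\end{lemma}

\begin{proof}
The first statement is the energy equality. Taking the curl of \eqref{mhd},
\[
\omega_t+u\cdot\nabla\omega+\cL\omega=b\cdot\nabla j,\qquad
j_t+u\cdot\nabla j-\Delta j=b\cdot\nabla\omega+\mathcal T,
\]
with $|\mathcal T|\le C|\nabla u||\nabla b|$. As in \cite{CaW2011,YZ2018}, we test with $\omega$ and $j$ and use $\|j\|_4^2\le C\|j\|_2\|\nabla j\|_2$ to find
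\[
X'+2\langle\omega,\cL\omega\rangle+\|\nabla j\|_2^2\le C_0\|j\|_2^2X .
\]
This gives \eqref{h1}.

Now assume \eqref{dini} and $E>0$. The frequencies $|\xi|<2^n$ contribute at most $4^nE$ to $X$. So Lemma \ref{lemL} yields
\[
2\langle\omega,\cL\omega\rangle+\|\nabla j\|_2^2\ge c\mu_n(X-4^nE).
\]
The function $Z=X\exp(-C_0\int_0^t\|j\|_2^2)$ is non-increasing, and $Z\le X\le e^{C_0E}Z$. While $Z\ge2\cdot4^nE$ we have $Z'\le-\frac c2\mu_nZ$. Hence $Z$ spends a time at most $C/\mu_n$ in the interval $[2\cdot4^nE,\,2\cdot4^{n+1}E]$. Choose $n$ so that $C\sum_{q\ge n}\mu_q^{-1}<\tau$. Then $Z(t)\le2\cdot4^nE$ for $t\ge\tau$.
\end{proof}

Since $b\cdot\nabla j=b_1\Delta b_2-b_2\Delta b_1$, the induction equation turns the vorticity equation into
\begin{equation}\label{vort}
\omega_t+u\cdot\nabla\omega+\cL\omega=g,\qquad g=f-b_1\,b\cdot\nabla u_2+b_2\,b\cdot\nabla u_1,
\end{equation}
where $f=b_1(\partial_t+u\cdot\nabla)b_2-b_2(\partial_t+u\cdot\nabla)b_1$. That $f$ is better than $b\cdot\nabla j$ is the cancellation used in \cite{YZ2018,Ag2018}. We estimate $f$ through the equation for $b_t$, as in \cite[Lemma 2.1]{Zh2026}, but we start from a velocity which is only in $H^1$.

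\begin{lemma}\label{lemf}
Let $\|u_0\|_{H^1}+\|b_0\|_{H^2}\le R$, and let $U$ be defined on $[0,T_0]$ with $T_0\le T$. The following hold on $(0,T_0]$ with $C=C(R,T)$.
\begin{enumerate}
\item[\rm(i)] $\|b(t)\|_{C^{1/4}}\le C$ and $\|f(t)\|_8\le Ct^{-3/8}$.
\item[\rm(ii)] If also $\|\omega\|_4\le R$ on $[0,T_0]$, then $\|f(t)\|_{C^{1/4}}+\|\nabla b(t)\|_\infty\le Ct^{-5/8}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lemX}, $U$ is bounded in $H^1$. Hence $U$ is bounded in $L^p$ for each $2\le p<\infty$, and $|U||\nabla U|$ is bounded in $L^r$ for each $1<r<2$. We apply Duhamel's formula and \eqref{heat} to
\begin{equation}\label{ind}
b_t-\Delta b=\sum_i\partial_i(b_iu-u_ib)=b\cdot\nabla u-u\cdot\nabla b .
\end{equation}
The first form with $r=4$ and the second with $r=32/17$ give
\[
\|b(t)\|_\infty\le C+C\int_0^t(t-t')^{-\frac34}\dd t',\qquad
\|\nabla b(t)\|_{16}\le C+C\int_0^t(t-t')^{-\frac{31}{32}}\dd t' .
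\]
In particular $\|b\|_{C^{1/4}}+\|u\cdot\nabla b\|_8\le C$.

The function $z=b_t$ satisfies
\[
z_t-\Delta z=\nabla\cdot G,\qquad |G|\le C(|u||z|+|u_t|),\qquad \|z(0)\|_2\le C .
\]
Here $u_t=\mathbb P(b\cdot\nabla b-u\cdot\nabla u)-\cL u$, where $\mathbb P$ is the Leray projection. The first term is bounded in $L^{16/9}$. The second is bounded in $L^2$, since \eqref{op} implies $\|\cL u\|_r\le C\|u\|_{W^{1,r}}$. Therefore
\[
\|z(t)\|_8\le Ct^{-\frac38}+C\int_0^t(t-t')^{-\frac58}\|z(t')\|_8\dd t'+C\int_0^t(t-t')^{-\frac{15}{16}}\dd t' .
\]
The singular Gronwall inequality \cite[Lemma 7.1.1]{He1981} gives $\|z(t)\|_8\le Ct^{-3/8}$, which proves (i).

(ii) Now $u$ is bounded in $W^{1,4}\subset C^{1/4}$. So $u_t$ and the right side of \eqref{ind} are bounded in $L^4$, and $\|G(t)\|_4\le Ct^{-3/8}$. By \eqref{heat},
\[
\|z(t)\|_{C^{1/4}}+\|\nabla b(t)\|_{C^{1/4}}\le Ct^{-\frac58}+C\int_0^t(t-t')^{-\frac78}(t')^{-\frac38}\dd t'\le Ct^{-\frac58}.
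\]
As $C^{1/4}$ is an algebra, (ii) follows.
\end{proof}

For $v\in L^2$ let $v^*$ be the decreasing rearrangement of $|v|$, and define
\begin{equation}\label{defM}
M_n(v)=\frac1{|B_n|}\int_0^{|B_n|}v^*(a)\dd a=\max\Big\{\int\theta v\dd x:\ \|\theta\|_1\le1,\ \|\theta\|_\infty\le|B_n|^{-1}\Big\}.
\end{equation}
This is the largest mean of $|v|$ over a set of measure $|B_n|$, see \cite[Chapter 2]{BS1988}. It increases to $\|v\|_\infty$ as $n\to\infty$, and
\begin{equation}\label{propM}
M_{n+1}(v)\le4M_n(v),\qquad \|A_nv\|_\infty\le M_n(v)\le4^{n/p}\|v\|_p .
\end{equation}
We abbreviate $M_n=M_n(t)=M_n(\omega(t))$. For a sequence $N=(N_n)_{n\ge0}$ we put
\[
(\cD N)_n=\sum_{q\le n}k_q(N_n-N_q),\qquad (\cS N)_n=\sum_{q\ge0}\min\big(1,2^{\frac32(n-q)}\big)N_q .
\]

\begin{lemma}\label{lemM}
For every $n\ge0$ and almost every $t$,
\begin{equation}\label{system}
M_n'+(\cD M)_n\le K(\cS M)_n+K+M_n(f),
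\end{equation}
where $K$ depends only on upper bounds for $\|b\|_\infty$ and $\|\omega\|_2$.
\end{lemma}

\begin{proof}
The function $M_n$ is locally Lipschitz. Let $t$ be a point of differentiability, and let $\theta$ be a maximizer in \eqref{defM} for $\omega(t)$. Transport $\theta$ by the flow of $u$. The flow preserves measure, so $\int\theta\omega\dd x\le M_n$ at nearby times, with equality at $t$. Hence, at time $t$,
\[
M_n'=\int\theta\,(g-\cL\omega)\dd x .
\]
Translates of $\theta$ are admissible in \eqref{defM}, so $\int\theta\,\cL_n\omega\dd x\ge0$. Also $\int\theta A_q\omega\dd x\le\|A_q\omega\|_\infty\le M_q$. By \eqref{split} we obtain
\[
M_n'+(\cD M)_n\le M_n(g)\le M_n(f)+C\|b\|_\infty^2\max_{\mathcal R}M_n(\mathcal R\omega).
\]

Now let $\theta$ be any function admissible in \eqref{defM}. Then $\|\theta\|_4\le|B_n|^{-3/4}$, and the weak $(1,1)$ and $L^4$ bounds for $\mathcal R$ give
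\[
(\mathcal R\theta)^*(a)\le\frac Ca\min\big(1,(a/|B_n|)^{3/4}\big).
\]
By the Hardy--Littlewood inequality,
\[
\int\theta\,\mathcal R\omega\dd x=\int\omega\,\mathcal R\theta\dd x\le\int_0^\infty\omega^*(a)\,(\mathcal R\theta)^*(a)\dd a .
\]
The range $a>|B_0|$ contributes at most $C\|\omega\|_2$. On $|B_{q+1}|<a<|B_q|$ we have $\omega^*(a)\le M_{q+1}\le4M_q$. Summing over $q$, we get $M_n(\mathcal R\omega)\le C\|\omega\|_2+C(\cS M)_n$.
\end{proof}

The last lemma turns bounds for $M_n$ into H\"older bounds. It does not require a bound for $\|\omega\|_\infty$.

\begin{lemma}\label{lemH}
Let $\sigma(t)\in(0,\frac14]$ be a non-decreasing $C^1$ function, and let $H(t)=[\omega(t)]_{\sigma(t)}$. For almost every $t$ such that
\begin{equation}\label{large}
H\ge2^{10}\big(1+M_{\lceil10/\sigma\rceil}\big),
\end{equation}
there is an integer $n\ge3/\sigma$ for which
\begin{equation}\label{holder}
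H'\le\Big(2(n+1)\sigma'+CH+\frac C\sigma-\frac{\mu_n}2\Big)H+2\|f\|_{C^{1/4}} .
\end{equation}
Here $C$ depends only on upper bounds for $\|b\|_{C^{1/4}}$ and $\|\omega\|_2$.
\end{lemma}

\begin{proof}
Since $\omega$ is smooth and vanishes at infinity, $H$ is locally Lipschitz and the supremum defining it is attained. Fix a point of differentiability at which \eqref{large} holds. Choose $x\ne y$ with $\delta\omega=Hr^\sigma$, where $r=|x-y|$ and $\delta v=v(x)-v(y)$. Moving $x$ and $y$ with the flow, as in the previous proof, we get
\begin{equation}\label{twopoint}
H'\le\Big(\sigma'\log\frac1r+\sigma\|\nabla u\|_\infty\Big)H+[g]_\sigma-r^{-\sigma}\delta(\cL\omega).
\end{equation}

With $N=\lceil10/\sigma\rceil$, condition \eqref{large} gives
\[
\|\omega\|_\infty\le\|A_N\omega\|_\infty+2^{-\sigma N}H\le2^{-9}H .
\]
Thus $r^\sigma\le2^{-8}$. Put $n=\lfloor\frac12\log_2\frac1r\rfloor$. Then $n\ge3/\sigma$ and $\log\frac1r\le2(n+1)$.

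Translating both points by the same vector cannot increase $\delta\omega$, so $\delta(\cL_n\omega)\ge0$. The symmetric difference of $x+B_q$ and $y+B_q$ has area at most $4\cdot2^{-q}r$. For $q\le n$ we have $2^q\le r^{-1/2}$, and therefore
\[
r^{-\sigma}|\delta(A_q\omega)|\le\tfrac4\pi\,2^qr^{1-\sigma}\|\omega\|_\infty\le\tfrac4\pi\|\omega\|_\infty\le\tfrac12H .
\]
By \eqref{split}, $r^{-\sigma}\delta(\cL\omega)\ge\frac12\mu_nH$.

Finally, $H\ge1$ and $[v]_\sigma\le2\|v\|_{C^{1/4}}$. So \eqref{schauder} gives $\sigma\|\nabla u\|_\infty\le CH$ and $[g]_\sigma\le2\|f\|_{C^{1/4}}+CH/\sigma$. Inserting these bounds into \eqref{twopoint} proves \eqref{holder}.
\end{proof}

\section{The Proofs of Theorems \ref{thm1} and \ref{thm2}}

We first use \eqref{system} to improve the integrability of the vorticity.

\begin{lemma}\label{lemY}
Assume \eqref{hw}. Let $Y_n=2^{n/4}$ for all $n$, or $Y_n=(n+1)^{1/4}$ for all $n$. Suppose that \eqref{system} holds on $[0,T]$, $T\le1$, and that $M_n(f(t))\le F(t)Y_n$ with $F\in L^1(0,T)$. Then
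\[
M_n(t)\le CY_n\qquad\text{for }0<\tau\le t\le T,\ n\ge0,
\]
where $C$ depends only on $\tau$, $K$, $\|F\|_{L^1}$ and $\|\omega(0)\|_2$.
\end{lemma}

\begin{proof}
Put
\[
a(t)=(1-t/\tau)_+,\qquad G_n=2^{a(t)n},\qquad N_n=Y_n+G_n .
\]
We have $N_n'\ge-nN_n/\tau$. Since $N_n\le N_{n+1}\le2N_n$, we also have $(\cS N)_n\le4(n+1)N_n$.

Let $n\ge1$ and $l=\lfloor n/2\rfloor$. Then $Y_n-Y_l\ge cY_n$. If $an\ge2$, then $G_n-G_l\ge G_n/2$. Otherwise $G_n\le4\le4Y_n$. In both cases $N_n-N_l\ge c_1N_n$ with an absolute constant $c_1>0$. Keeping only the terms $q\le l$ in $\cD N$, we find
\[
(\cD N)_n\ge c_1\mu_{\lfloor n/2\rfloor}N_n,\qquad n\ge1 .
\]
Because $\mu_n/n\to\infty$, there is $\lambda=\lambda(\tau,K)>0$ such that
\[
N_n'+\lambda N_n+(\cD N)_n\ge K(\cS N)_n\qquad\text{for all }n\ge0 .
\]
Hence
\[
\overline M_n(t)=e^{\lambda t}\Big(1+\|\omega(0)\|_2+\int_0^t(K+F)\dd t'\Big)N_n(t)
\]
satisfies \eqref{system} with the inequality reversed. By \eqref{propM}, $M_n(0)\le2^n\|\omega(0)\|_2\le\overline M_n(0)$.

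Let $V=M-\overline M$, so that $V'\le-\cD V+K\cS V$. The smooth function $\omega$ is bounded on $[0,T]$, while $\overline M_n\ge Y_n\to\infty$. So there is $n_0$ such that $V_n\le0$ on $[0,T]$ for all $n>n_0$. The off-diagonal coefficients of $-\cD+K\cS$ are non-negative. It follows that $P=\sum_{n\le n_0}(V_n)_+$ satisfies $P'\le C(n_0)P$ and $P(0)=0$. Thus $M\le\overline M$. For $t\ge\tau$ we have $G_n=1$, and the lemma follows.
\end{proof}

The next lemma is the main a priori estimate.

\begin{lemma}\label{lemA}
Assume \eqref{hw}, and let $U$ be an $H^\infty$ solution on $[0,T)$, $T\le\infty$. Then
\[
\|U(t)\|_{H^k}\le C(k,\tau,\|U_0\|_{H^1})\qquad\text{for }0<\tau\le t<T .
\]
In particular, every $H^\infty$ solution is global.
\end{lemma}

\begin{proof}
By Lemma \ref{lemX}, the $H^1$ norm of $U$ and $\int\|\nabla j\|_2^2\dd t$ are bounded uniformly in time. After a translation in time, it suffices to prove the estimate at $t=\tau\le1$. Constants below depend only on $k$, $\tau$ and $\|U_0\|_{H^1}$.

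\medskip\noindent\emph{Step 1: the vorticity enters $L^4$.}
Choose $t_1\in[0,\tau/8]$ with $\|b(t_1)\|_{H^2}\le C$. By Lemma \ref{lemf}(i) and \eqref{propM}, on $(t_1,\tau]$ we have
\[
\|b\|_{C^{1/4}}\le C,\qquad M_n(f)\le C(t-t_1)^{-3/8}2^{n/4}.
\]
Lemmas \ref{lemM} and \ref{lemY} give $M_n\le C2^{n/4}$ on $[\tau/4,\tau]$. Thus $\omega^*(a)\le Ca^{-1/8}$ for $a\le1$. Together with the $L^2$ bound, this gives $\|\omega\|_4\le C$ on $[\tau/4,\tau]$.

\medskip\noindent\emph{Step 2: slow growth of $M_n$.}
Choose $t_2\in[\tau/4,3\tau/8]$ with $\|b(t_2)\|_{H^2}\le C$. Starting from $t_2$, apply Lemma \ref{lemf}(ii), and then Lemma \ref{lemY} with $F=\|f\|_\infty$. We obtain
\begin{equation}\label{step2}
M_n\le C(n+1)^{1/4},\qquad \|f\|_{C^{1/4}}+\|\nabla b\|_\infty\le C\qquad\text{on }[\tau/2,\tau].
\end{equation}

\medskip\noindent\emph{Step 3: the velocity becomes Lipschitz.}
Let $0<\eta\le\tau/4$ and $t_0\in[\tau/2,\tau-\eta]$. On $(t_0,t_0+\eta]$ we use Lemma \ref{lemH} with $\sigma(t)=t-t_0$, and we set $h=\sigma^{1/2}H$. Since $H\le2\|\omega\|_{W^{1,\infty}}$, we have $h(t)\to0$ as $t\downarrow t_0$.

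Consider times at which $1\le h\le2$. By \eqref{step2}, the right side of \eqref{large} is at most $C\sigma^{-1/4}$, whereas $H\ge\sigma^{-1/2}$. So \eqref{large} holds if $\eta$ is small. In \eqref{holder} both $H$ and $1/\sigma$ are at most $n$. Hence, at almost all such times,
\[
\frac{h'}h=\frac1{2\sigma}+\frac{H'}H\le Cn-\frac{\mu_n}2\qquad\text{for some }n\ge\frac3\eta .
\]
By \eqref{hw} the right side is negative once $\eta$ is small enough. Fix such an $\eta$, depending only on $\tau$ and $\|U_0\|_{H^1}$. Then $h$ cannot exceed $1$, so $[\omega(t_0+\eta)]_\eta\le\eta^{-1/2}$. Varying $t_0$ and using \eqref{schauder} and \eqref{step2}, we conclude that
\[
\|\nabla U\|_\infty\le C\qquad\text{on }[3\tau/4,\tau].
\]

\medskip\noindent\emph{Step 4: higher derivatives.}
Let $\Delta_q$, $q\ge-1$, be the Littlewood--Paley blocks and $S_l=\sum_{q<l}\Delta_q$, as in \cite[Chapter 2]{BCD2011}. Put $e_q=\|\Delta_qU\|_2$. For $v,w\in\{u,b\}$, Bony's decomposition gives
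\[
[\Delta_q,v\cdot\nabla]w=\sum_{|l-q|\le4}[\Delta_q,S_{l-1}v\cdot\nabla]\Delta_lw+\sum_{l\ge q-4}[\Delta_q,\Delta_lv\cdot\nabla]S_{l+2}w .
\]
In $L^2$, a term of the first sum is bounded by $C\|\nabla v\|_\infty e_l$, and a term of the second by $C\|\nabla w\|_\infty e_l$. We apply $\Delta_q$ to \eqref{mhd} and test with $\Delta_qU$. The nonlinear terms cancel up to these commutators. By Lemma \ref{lemL},
\[
e_q'+c\mu_{q-1}e_q\le C\sum_{l\ge q-4}e_l\qquad\text{on }[3\tau/4,\tau].
\]
Let $s(t)$ increase linearly from $1$ to $k+1$ on this interval, and put $Z=\sup_q2^{s(t)q}e_q$. By \eqref{hw}, $s'q\log2-c\mu_{q-1}\le C$ for all $q$. Therefore $(2^{sq}e_q)'\le CZ$. Since $Z(3\tau/4)\le C\|U(3\tau/4)\|_{H^1}\le C$, Gronwall's inequality gives $\|U(\tau)\|_{H^k}\le CZ(\tau)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $U_0^\varepsilon$ be the convolution of $U_0$ with a standard non-negative mollifier. By Lemma \ref{lemA}, the corresponding $H^\infty$ solution $U^\varepsilon$ is global. By Lemma \ref{lemX}, $\|U^\varepsilon(\tau/2)\|_{H^1}\le C(\tau,\|U_0\|_2)$. Lemma \ref{lemA}, applied from time $\tau/2$, then gives the first bound in \eqref{bound} uniformly in $\varepsilon$.

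By the equations, $\partial_tU^\varepsilon$ is bounded in $L^\infty(\tau,\infty;H^k)$ for all $k$ and $\tau>0$, and in $L^\infty(0,\infty;H^{-3})$. So a subsequence converges to some $U$ in $C_{\rm loc}((0,\infty);H^k_{\rm loc})$ for every $k$, and weakly in $L^2$ locally uniformly on $[0,\infty)$. The limit satisfies the same bounds and solves \eqref{mhd} for $t>0$. By the equations, $U\in C^\infty((0,\infty);H^k)$ for every $k$. As $t\to0$ we have $U(t)\rightharpoonup U_0$, and $\|U(t)\|_2\le\|U_0\|_2$. So the convergence is strong, and $U$ is a smooth solution.

It remains to prove the decay. As $\kappa$ is bounded below by a positive constant near $0$, we have $\psi(r)\ge c\min(1,r^2)$. Hence
\[
\|\nabla u\|_2^2\le C\langle u,\cL u\rangle^{1/2}\|u\|_{H^2}.
\]
By the energy equality, $X(t_i)\to0$ along some sequence $t_i\to\infty$. Then \eqref{h1} gives $X(t)\to0$. Interpolation with the uniform $H^k$ bounds completes the proof.
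\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Assume (a) and let $U_0\in H^1$. The preceding proof applies, with \eqref{h1} in place of the last assertion of Lemma \ref{lemX}. This gives (b) and the stated bounds. If $U_0\in H^s$, $s>2$, every smooth solution coincides with the $H^s$ solution, as noted after \eqref{diff}. By \eqref{bound}, the latter is global and bounded in $H^s$. Clearly (b) implies (c).

Suppose that (a) fails. By Lemma \ref{lemL}, $\mu_n\le Cn$ for infinitely many $n$. By \eqref{compare} there are $\gamma>0$ and $R_i\ge2$, with $R_{i+1}\ge4R_i$, such that $\psi\le\gamma\log R_i$ on $[R_i/2,R_i]$. Choose real radial Schwartz functions $\phi_i$, with $\widehat\phi_i$ supported in $R_i/2\le|\xi|\le R_i$ and $\|\nabla\phi_i\|_2=R_i^{-5}$. Set
\[
u_0=\sum_i\nabla^\perp\phi_i\in H^4,\qquad b_0=0 .
\]
The field $u=e^{-t\cL}u_0$ has radial vorticity, so $u\cdot\nabla\omega=0$. Thus $(u,0)$ is a global $H^4$ solution of \eqref{mhd}. Its $i$-th piece has $L^2$ norm at least $R_i^{-5-\gamma t}$, and so $u(t)\notin H^{5+\gamma t}$ for every $t>0$. A smooth solution with these data would coincide with $(u,0)$, which is impossible. Hence (c) fails.
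\end{proof}

\section{The Proofs of Theorems \ref{thm3} and \ref{thm4}}

Fix $T>0$ and consider an $H^\infty$ solution, for times not exceeding $T$, with
\[
\|u_0\|_{H^1}+\|b_0\|_{H^2}+\|\omega_0\|_8\le R_0 .
\]
By H\"older's inequality, $\int|\omega|^{p-2}\omega\,\cL\omega\dd x\ge0$. So \eqref{vort} and Lemma \ref{lemf}(i) give
\begin{equation}\label{lp}
\frac{\mathrm d}{\mathrm dt}\|\omega\|_p\le C_1p\|\omega\|_p+\|f\|_p,\qquad 8\le p<\infty,
\end{equation}
with $C_1=C_1(R_0,T)$. Taking $p=8$, we see that $\|\omega\|_8$, and hence $\|\omega\|_4$, is bounded. Both parts of Lemma \ref{lemf} therefore apply:
\begin{equation}\label{fint}
\sup_t\|b\|_{C^{1/4}}+\int\big(\|f\|_8+\|f\|_{C^{1/4}}+\|\nabla b\|_\infty\big)\dd t\le C(R_0,T).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3}]
We first work with the solutions $U^\varepsilon$ from the proof of Theorem \ref{thm1}. Their data satisfy the hypotheses uniformly, and we omit $\varepsilon$. For $\lambda\ge1$ put
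\[
I_n=\int_0^Te^{-\lambda t}M_n\dd t,\qquad I_\infty=\lim_{n\to\infty}I_n=\int_0^Te^{-\lambda t}\|\omega\|_\infty\dd t<\infty .
\]
By \eqref{propM}, $M_n(0)\le64\,\Theta(\max(2,n/3))$. Also $(\cS I)_n\le2(n+1)I_\infty$. We multiply \eqref{system} by $e^{-\lambda t}$, integrate, and use \eqref{fint}. This gives
\[
\lambda I_n+(\cD I)_n\le\Theta_n+2K(n+1)I_\infty,\qquad \Theta_n:=C+64\,\Theta(\max(2,n/3)).
\]
With $I_{-1}=\Theta_{-1}=0$, this says that for every $n$
\[
\sum_{q=0}^n(\lambda+\mu_{q-1})(I_q-I_{q-1})\le\sum_{q=0}^n\big(\Theta_q-\Theta_{q-1}+2KI_\infty\big).
\]
By Abel summation, these inequalities persist when the $q$-th terms are multiplied by the positive non-increasing weights $(\lambda+\mu_{q-1})^{-1}$. Hence
\[
I_\infty\le\sum_{q\ge0}\frac{\Theta_q-\Theta_{q-1}}{\lambda+\mu_{q-1}}+2KI_\infty\sum_{q\ge0}\frac1{\lambda+\mu_{q-1}} .
\]
For large $q$ we have $e^{q/3}\le2^{(q-1)/2}$, so \eqref{compare} gives $\psi(e^p)\le C(1+\mu_{q-1})$ for $p\le q/3$. Thus the first sum is finite by \eqref{theta}. By \eqref{dini}, the second sum tends to $0$ as $\lambda\to\infty$. For large $\lambda$ we can absorb the last term, and we obtain $\int_0^T\|\omega\|_\infty\dd t\le C$ uniformly in $\varepsilon$. By Fatou's lemma, the limit $U$ is a smooth solution in $L^\infty(0,\infty;H^1)$ with
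\[
\|\omega\|_\infty+\|\nabla b\|_\infty\in L^1(0,T).
\]

Uniqueness now follows by the argument of Yudovich \cite{Yu1963}. Let $\widetilde U\in L^\infty(0,T;H^1)$ be another solution with the same data. Put $W=\widetilde U-U$ and $y=\|W\|_2^2$. For $p\ge2$,
\[
\|W\|_{2p/(p-1)}^2\le y^{1-2/p}\|W\|_4^{4/p}\le Cy^{1-2/p}.
\]
So \eqref{diff} gives $y'\le p\,a(t)\,y^{1-2/p}$, where $a=C(1+\|\omega\|_\infty+\|\nabla b\|_\infty)$ is integrable and independent of $p$. Since $y(0)=0$, it follows that $y(t)\le(2\int_0^ta)^{p/2}$. Letting $p\to\infty$, we get $y(t)=0$ as long as $2\int_0^ta<1$. Finitely many such steps cover $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
It suffices to bound the $H^s$ norm of $H^\infty$ solutions, for times up to $T$, in terms of $T$ and $\|U_0\|_{H^s}$. Indeed, the solutions with mollified data are then global by \eqref{hs}. By \eqref{diff} they converge in $L^2$ to the local $H^s$ solution, which inherits the bound and is therefore global.

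By \eqref{lac} and \eqref{compare}, there is $\gamma>0$ such that
\begin{equation}\label{seq}
\mu_Q\ge e^{\gamma\sqrt Q}\qquad\text{for infinitely many }Q .
\end{equation}
With $C_1$ from \eqref{lp}, fix $0<\eta\le1/64$ such that $2(C_1+2)\sqrt\eta\le\gamma/4$. Suppose that $\|U(t_0)\|_{H^s}\le R$. We bound $U$ on the part of $[t_0,t_0+\eta]\cap[0,T]$ where it is defined. There, \eqref{propM}, \eqref{lp} and \eqref{fint}, with $p=\sqrt{n/\eta}$, give
\[
M_n\le C_R\,4^{n/p}e^{C_1p\eta}\le C_R\,e^{(C_1+2)\sqrt{\eta n}},\qquad n\ge1 .
\]

Take a large $Q$ as in \eqref{seq}, and apply Lemma \ref{lemH} with the constant exponent $\sigma=3/Q\le\min(\frac14,s-2)$. Then $H(t_0)\le C_R$ and
\[
M_{\lceil10/\sigma\rceil}\le M_{4Q}\le C_R\,\mu_Q^{1/4},
\]
with $C_R$ independent of $Q$. For large $Q$, condition \eqref{large} therefore holds whenever $\mu_Q^{1/2}\le H\le2\mu_Q^{1/2}$. Since $n\ge Q$, the bracket in \eqref{holder} is then at most
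\[
C\mu_Q^{1/2}+CQ-\tfrac12\mu_Q<0,
\]
and so $H'\le2\|f\|_{C^{1/4}}$ at almost all such times. We fix $Q$, depending on $R$, so large that in addition $H(t_0)$ and $2\int\|f\|_{C^{1/4}}\dd t$ are both less than $\mu_Q^{1/2}$. Then $H$ never reaches $2\mu_Q^{1/2}$.

By \eqref{schauder}, \eqref{fint} and \eqref{hs}, the $H^s$ norm of $U$ is bounded on this time interval in terms of $R$, $T$ and $\|U_0\|_{H^s}$. The length $\eta$ does not depend on $R$, so finitely many steps cover $[0,T]$.
\end{proof}

\end{document}
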